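\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ff}{{\mathbf f}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[Semiclassical states at nontrivial critical points]
{Semiclassical states at topologically nontrivial critical points for weakly coupled Schr\"odinger systems}
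\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two attractively coupled cubic Schr\"odinger equations in $\R^3$ in the semiclassical limit. We prove that solutions concentrate at every topologically nontrivial critical set of the ground energy function, provided that the ratio of the potentials avoids a finite set depending only on the coupling. Each excluded ratio carries a counterexample. The proof rests on new uniqueness results for the ground states of the limit system with unequal frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The semiclassical theory of the equation $-\eps^2\Delta u+V(x)u=u^3$ is well developed. Solutions with one spike exist at the local minima of $V$ and, more generally, at the critical points detected by a local minimax (see \cite{bt,dpr,dpf1,dpf2} and the references therein). In models of birefringent fibers and of binary condensates, the single equation is replaced by the system
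\begin{equation}\label{Seps}\tag{$S_\eps$}
\begin{cases}
-\eps^2\Delta u+V(x)u=u^3+bv^2u & \text{in $\R^3$},\\
-\eps^2\Delta v+W(x)v=v^3+bu^2v & \text{in $\R^3$},
\end{cases}
\end{equation}
where $b>0$ in the attractive case. A spike located at $z$ is modeled on a solution of
\begin{equation}\label{Sla}\tag{$S_\la$}
\begin{cases}
-\Delta u+\la_1u=u^3+bv^2u & \text{in $\R^3$},\\
-\Delta v+\la_2v=v^3+bu^2v & \text{in $\R^3$},
\end{cases}
\end{equation}
with $\la=(V(z),W(z))$. The role of the potential is taken by the least energy $\Sigma(z)$ of this system, which is in general only locally Lipschitz.

Montefusco, Pellacci and Squassina \cite{mps} constructed solutions of \eqref{Seps} concentrating at local minima of $\Sigma$. They showed that one component tends to zero if $b<b_0$ and that both survive if $b>b_1$, for two explicit constants $b_0\le b_1$. They also proved that concentration at the ground energy can only take place at critical points of $\Sigma$ in the sense of Clarke. They asked whether it does take place at every topologically nontrivial critical point, and they suggested that the ground state is unique when $b>1$.

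Other semiclassical results for \eqref{Seps} include those of Lin and Wei \cite{lw} on trapping potentials, of Ikoma and Tanaka \cite{it} on vector solutions for small $b$, and of Chen and Zou \cite{cz2} on decaying potentials. They concern minima of a limit energy. Closest to our problem is the work of Byeon \cite{byeon}, who obtained one-bump solutions from a minimax characterization of the limit problem, the model cases being common critical points of the two potentials. As for \eqref{Sla}, after \cite{ac,mmp,sir} the sharp threshold between scalar and vector ground states was identified by Chen and Zou \cite{cz1} and by Mandel \cite{mandel}. For $\la_1=\la_2$ the positive solution is unique, by Wei and Yao \cite{wy} if $b>1$ and by Chen, Liu, Wei and Yang \cite{clwy} if $b<1$. Existence, multiplicity and uniqueness questions for unequal frequencies are studied by Wei, Zhong and Zou \cite{wzz}. We do not know of an earlier uniqueness theorem for vector ground states in $\R^3$ on an explicit range of unequal frequencies.

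The goal of this paper is to answer the question on concentration for every $b>0$. The answer depends only on the ratio $\om\ge1$ of the larger to the smaller potential at the critical point. Concentration occurs at all topologically nontrivial critical points with ratio $\om$ \emph{if and only if} the set of nonnegative radial ground states with that ratio is connected. No nondegeneracy is assumed, either of the critical point or of the ground state, and the point need not be critical for $V$ or $W$. We also replace the constants $b_0,b_1$ by the sharp threshold, on whose scalar side one component vanishes identically.

We then describe the exceptional ratios. The only one for $b<1$ is $\om=1$, and there is none for $b=1$. For $b>1$ we prove that the ground state is unique whenever $\om\le b$, and for all but finitely many $\om$. It is unique for every $\om$ if $b$ is close to $1$. For large $b$ there is exactly one exceptional ratio, and it carries exactly two ground states. Thus uniqueness for $b>1$ does not hold without exception. For intermediate $b$ we do not determine the finite exceptional set exactly.

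The main new tools are a positive matrix kernel, which forces monotonicity on the zero modes of the linearized system, and a nodal property of the difference of two ground states. The use of the scaling generator against an oscillation property, followed by continuation, is modeled on the scalar theory \cite{fl,kwong}. The semiclassical argument is a local deformation in the spirit of \cite{bt,dpf2}, with a barycenter of the type introduced in \cite{bw,cp}.

\medskip
The paper is organized as follows. Section \ref{sec2} contains the setting and the statements. Section \ref{sec3} is devoted to the ground states of the limit system. In Section \ref{sec4} we prove the sufficient condition for concentration, and in Section \ref{sec5} we show that it is optimal.

\section{Functional setting and main statements}\label{sec2}

Throughout the paper $b>0$, and
\begin{equation}\label{VW}
V,W\in C^1(\R^3),\qquad V,W\ge\alpha>0 .
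\end{equation}
No growth condition is imposed. We write $U=(u,v)$ and $F(U)=\frac14(u^4+2bu^2v^2+v^4)$. Integrals without a domain are over $\R^3$. The solutions of \eqref{Seps} that we consider are critical points of
\[
J_\eps(U)=\frac12\int\big(\eps^2|\nabla U|^2+Vu^2+Wv^2\big)-\int F(U)
\]
on the space of pairs in $H=H^1(\R^3)\times H^1(\R^3)$ for which $J_\eps$ is finite. For $\la\in(0,\infty)^2$ we put
\begin{gather*}
\|U\|_\la^2=\int\big(|\nabla U|^2+\la_1u^2+\la_2v^2\big),\qquad I_\la(U)=\frac12\|U\|_\la^2-\int F(U),\\
c(\la)=\inf_{U\in H\setminus\{0\}}\frac{\|U\|_\la^4}{16\int F(U)} .
\end{gather*}
A \emph{ground state} is a solution of \eqref{Sla} with energy $c(\la)$, which is the least energy of a nontrivial solution. Let $H_r\subset H$ be the radial subspace, and let $\cS(\la)$ be the set of ground states in $H_r$ with nonnegative components. Every ground state belongs to $\cS(\la)$ after a translation and changes of sign. We set
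\[
\la(z)=(V(z),W(z)),\qquad \Sigma(z)=c(\la(z)),\qquad
\om(z)=\max\Big\{\frac{V(z)}{W(z)},\frac{W(z)}{V(z)}\Big\}.
\]
The function $\Sigma$ is locally Lipschitz, since $\sqrt c$ is concave. We call $z$ \emph{critical} if $0$ belongs to the Clarke subdifferential $\partial_C\Sigma(z)$, see \cite{clarke}.

By scaling and symmetry, the study of \eqref{Sla} reduces to $\la=(1,\om)$ with $\om\ge1$, and $c(t\la)=\sqrt t\,c(\la)$. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and let $\Gamma=\int Q^2=\frac14\int Q^4$. We define the \emph{threshold} and the \emph{exceptional set} by
\begin{gather*}
\om^*(b)=\min\{\om\ge1:\ c(1,\om)=\Gamma\},\\
\cX_b=\{\om\ge1:\ \cS(1,\om)\text{ is disconnected}\}.
\end{gather*}
The number $\om^*(b)$ is the threshold of \cite{cz1,mandel}, written in terms of the frequency. We recall in Section \ref{sec3} that $\om^*(b)=1$ for $b\le1$, that $\cX_b=\{1\}$ for $b<1$, and that $\cX_1=\emptyset$.

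\begin{definition}\label{defTN}
Let $K$ be a nonempty compact set of critical points of $\Sigma$ at a common level $\Sigma_0$. We say that $K$ is \emph{topologically nontrivial} if it has an open neighborhood $\Omega$ with the following properties.
\begin{itemize}
\item[(a)] $\Omega\setminus K$ contains no critical point at level $\Sigma_0$.
\item[(b)] Every neighborhood of $K$ in $\Omega$ contains compact sets $X_0\subset X$, with $\Sigma<\Sigma_0$ on $X_0$, such that $X$ cannot be deformed within $\Omega$ into $\{\Sigma<\Sigma_0\}$ keeping $X_0$ fixed. The set $X_0$ may be empty.
\end{itemize}
\end{definition}

Strict local minima and maxima and nondegenerate saddles are examples: take for $X$ a point, a ball or a disc, with $X_0=\emptyset$ in the first case and $X_0$ the boundary in the others. The definition also covers the critical set at a local linking level in the sense of \cite{dpf1,dpf2}. In that case one pushes an almost optimal map below the level outside the given neighborhood, and takes for $X$ the image of the part lying above a slightly lower level.

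Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{VW}. Let $K$ be a topologically nontrivial critical set of $\Sigma$ at level $\Sigma_0$, and suppose that $\om(z)\notin\cX_b$ for every $z\in K$. Then, for all small $\eps>0$, problem \eqref{Seps} has a solution $U_\eps=(u_\eps,v_\eps)$ with $u_\eps,v_\eps\ge0$ and $\eps^{-3}J_\eps(U_\eps)\to\Sigma_0$, and the following facts hold.
\begin{itemize}
\item[(i)] The function $u_\eps+v_\eps$ has exactly one global maximum point $x_\eps$. We have $\dist(x_\eps,K)\to0$ and, with $C_1,C_2>0$ independent of $\eps$,
\[
u_\eps(x)+v_\eps(x)\le C_1e^{-C_2|x-x_\eps|/\eps}.
\]
Every sequence $\eps\to0$ has a subsequence along which $x_\eps\to z\in K$ and $U_\eps(x_\eps+\eps\,\cdot)$ converges in $H$ to an element of $\cS(\la(z))$.
\item[(ii)] If $\om(z)<\om^*(b)$ on $K$, then $u_\eps(x_\eps)$ and $v_\eps(x_\eps)$ are bounded away from zero. If $\om(z)>\om^*(b)$ on $K$, then the component with the larger potential at $x_\eps$ is identically zero.
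\end{itemize}
\end{theorem}

None of the excluded ratios can be allowed.

\begin{theorem}\label{converse}
Let $\la\in(0,\infty)^2$ with $\max\{\la_1/\la_2,\la_2/\la_1\}\in\cX_b$. Then there are smooth bounded potentials satisfying \eqref{VW} and $\la(0)=\la$ such that $0$ is a strict local maximum of $\Sigma$, but there is no sequence of nonnegative solutions $U_n$ of $(S_{\eps_n})$, with $\eps_n\to0$, such that
\[
\eps_n^{-3}J_{\eps_n}(U_n)\to\Sigma(0)\quad\text{and}\quad
\liminf_{n\to\infty}(u_n+v_n)(x_n)>0\ \text{ for some }x_n\to0 .
\]
\end{theorem}

The last statement describes $\cX_b$ for $b>1$. Morse index and nondegeneracy always refer to the space $H_r$.

\begin{theorem}\label{ground}
Let $b>1$, $\om\ge1$ and $\la=(1,\om)$.
\begin{itemize}
\item[(a)] If $\om\le b$, then \eqref{Sla} has exactly one positive radial solution of Morse index one. It is nondegenerate, and it is the only element of $\cS(\la)$.
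\item[(b)] The set $\cS(\la)$ is finite, and its elements have distinct values of $\|v\|_2$. The set $\cX_b$ is a finite subset of $(b,\om^*(b)]$, and the ground state is unique for $\om\notin\cX_b$.
\item[(c)] There is $\underline b>1$ such that $\cX_b=\emptyset$ for $1<b\le\underline b$.
\item[(d)] If $b\ge2Q(0)^2$, then $\om^*(b)\in\cX_b$. There is $\overline b$ such that, for $b\ge\overline b$, we have $\cX_b=\{\om^*(b)\}$ and $\cS(1,\om^*(b))$ consists of $(Q,0)$ and one positive solution.
\end{itemize}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The condition on $\om(z)$ in Theorem \ref{main} is void for $1\le b\le\underline b$. For $b<1$ it means that $V\ne W$ on $K$. For every $b>1$ it holds where $\om(z)\le b$ or $\om(z)>b^4$.
\item At local minima of $\Sigma$, the theorem of \cite{mps} needs no condition on $\om(z)$ and only H\"older continuous potentials. Our proof of (ii) uses only the convergence of the rescaled solutions to a ground state, so it applies to those solutions too.
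\item We expect that $\cX_b\subset\{\om^*(b)\}$ for all $b>1$, but we have not proved this for $\underline b<b<\overline b$. These two constants are not explicit. Theorems \ref{main} and \ref{converse} do not depend on this question.
\end{enumerate}
\end{remarks}

\section{Proof of Theorem \ref{ground}}\label{sec3}

We use the following known facts.
\begin{itemize}
\item[(F1)] Ground states exist \cite{mmp}, and they have Morse index one. A nontrivial nonnegative solution of \eqref{Sla} in $H$ is radial about some point, and each component either vanishes or is positive with negative radial derivative \cite{bs,gnn}. Radial solutions are real analytic. The logarithmic derivatives of positive components tend to $-\sqrt{\la_1}$ and $-\sqrt{\la_2}$ at infinity.
\item[(F2)] $Q$ is the only positive radial $H^1$ solution of its equation, and $-\Delta+1-3Q^2$ has no radial kernel \cite{kwong,weinstein}.
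\item[(F3)] The embedding of $H_r$ in $L^p$ is compact for $2<p<6$. Hence radial solutions with bounded energy, and with $\la$ in a compact set, form a precompact subset of $H_r$.
\end{itemize}
The Nehari and Pohozaev identities give, for every solution,
\begin{equation}\label{poh}
I_\la(U)=\tfrac14\|U\|_\la^2=\la_1\|u\|_2^2+\la_2\|v\|_2^2 .
\end{equation}

Let $\la=(1,\om)$. The function $c(1,\om)$ is continuous, nondecreasing and at most $\Gamma$. If some element of $\cS(1,\om)$ has $v\ne0$, then $c(1,\om')<c(1,\om)$ for $\om'<\om$. Therefore
\begin{equation}\label{thr}
\begin{aligned}
&\text{all elements of $\cS(1,\om)$ are positive}&&\text{if }1\le\om<\om^*(b),\\
&\cS(1,\om)=\{(Q,0)\}&&\text{if }\om>\om^*(b),
\end{aligned}
\end{equation}
and $(Q,0)\in\cS(1,\om^*(b))$. For $b\le1$ we have $4F(U)\le|U|^4$ and $|\nabla|U||\le|\nabla U|$. This gives $\om^*(b)=1$, and shows that $\cS(1,1)$ is $\{(Q,0),(0,Q)\}$ if $b<1$ and the arc $\{Q(\cos\vartheta,\sin\vartheta):0\le\vartheta\le\pi/2\}$ if $b=1$. For $b>1$,
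\begin{equation}\label{bounds}
\max\big\{4b-3,\ \tfrac12(b+1)^2-1\big\}\le\om^*(b)\le b^4 .
\end{equation}
Indeed, $\int(|\nabla Q|^2+\om Q^2-bQ^4)=(\om+3-4b)\Gamma$, so that
\begin{equation}\label{ind2}
(Q,0)\ \text{has Morse index at least two if }\om<4b-3 .
\end{equation}
Pairs with equal components give $c(1,\om)\le\frac{2\Gamma}{1+b}\sqrt{(1+\om)/2}$, whence the second lower bound. The upper bound follows from $4\int F\le(\|u\|_4^2+b\|v\|_4^2)^2$ and the sharp scalar inequality $2\Gamma^{1/2}\om^{1/4}\|v\|_4^2\le\int(|\nabla v|^2+\om v^2)$.

In the next three lemmas $b>1$ and $\la=(1,\om)$ with $\om\ge1$.

\begin{lemma}\label{ratio}
If $U$ is a positive radial solution, then $w=v/u$ is nonincreasing and $w\le1$. If $\om=1$, then $U=(Q,Q)/\sqrt{1+b}$.
\end{lemma}

\begin{proof}
The function $r^2u^2w'=r^2(uv'-vu')$ vanishes at $0$ and at infinity, and
\[
(r^2u^2w')'=r^2uv\,\Theta,\qquad \Theta=\om-1-(b-1)u^2(1-w^2).
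\]
A maximal interval on which $w'>0$ would thus contain points $r_1<r_2$ with $\Theta(r_1)>0>\Theta(r_2)$. Then $w(r_2)<1$, so $u^2(1-w^2)$ decreases on $[r_1,r_2]$ and $\Theta$ increases there, which is absurd. Hence $w'\le0$. If $w(0)>1$, then $\Theta(0)>0$ and $w'>0$ near $0$, so $w\le1$. For $\om=1$ we can exchange the components and obtain $u=v$.
\end{proof}

We denote by $L$ the linearized operator at $U$. Since $\langle LU,U\rangle<0$, a solution of Morse index one satisfies
\begin{equation}\label{index}
\Psi\in H_r,\ \langle LU,\Psi\rangle=0\ \Longrightarrow\ \langle L\Psi,\Psi\rangle\ge0,
\end{equation}
with equality only if $L\Psi=0$.

\begin{lemma}\label{kernel}
Let $U$ be a positive radial solution of Morse index one, and suppose that $\Phi=(\phi,\psi)\in H_r\setminus\{0\}$ solves $L\Phi=0$. Then $\om>b$ and $\int v\psi\ne0$. In particular the radial kernel of $L$ has dimension at most one.
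\end{lemma}

\begin{proof}
\emph{Step 1: a positive kernel.} For a Lipschitz pair $\ff=(f,g)$ on $[0,\infty)$ and $\Psi=(uf,vg)$, the equations for $u$ and $v$ give
\begin{equation}\label{form}
\frac{\langle L\Psi,\Psi\rangle}{4\pi}=\int_0^\infty\big[r^2(u^2f'^2+v^2g'^2)-2\,\ff\cdot M\ff\big]\,dr
\end{equation}
and $\langle LU,\Psi\rangle=-8\pi\,(1,1)\cdot\int_0^\infty M\ff\,dr$, where
\[
M(r)=r^2u^2v^2\begin{pmatrix}w^{-2}&b\\ b&w^2\end{pmatrix}.
\]
Let $M_0=\int_0^\infty M$. We claim that $\det M_0<0$. If $\det M_0>0$, constant pairs $\ff$ give two negative directions in \eqref{form}. If $M_0\ff=0$ for a constant $\ff\ne0$, then $L\Psi=0$ by \eqref{index}. This means $M(r)\ff=0$ for all $r$, which is impossible since $b>1$.

For $0<r\le s$ define
\[
\cK(r,s)=\Big(\int_0^rM\Big)M_0^{-1}\Big(\int_s^\infty M\Big),\qquad \cK(s,r)=\cK(r,s)^T .
\]
If $\int_0^\infty M\ff=0$, then $\ff(0)=-M_0^{-1}\int_0^\infty(\int_s^\infty M)\ff'(s)\,ds$. Writing $\ff(r)=\ff(0)+\int_0^r\ff'$ and using Fubini's theorem, we find
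\begin{equation}\label{cov}
\int_0^\infty\ff\cdot M\ff\,dr=\int_0^\infty\!\!\int_0^\infty\ff'(r)\cdot\cK(r,s)\ff'(s)\,dr\,ds .
\end{equation}
All the entries of $\cK$ are positive. To see this, fix $r\le s$. Let $a_0,a_1,a_2$ be the means of $w^{-2}$ over $(0,\infty)$, $(0,r)$, $(s,\infty)$ with respect to the weight $r^2u^2v^2$, and let $d_0,d_1,d_2$ be the corresponding means of $w^2$. We have $b^2>a_0d_0$ by the claim, while $a_1\le a_0\le a_2$ and $d_1\ge d_0\ge d_2$ by Lemma \ref{ratio}. Multiplying out, $\cK(r,s)$ is a positive multiple of
\begin{multline*}
\begin{pmatrix}a_1+(a_2-a_0)&b\\ b&d_2+(d_1-d_0)\end{pmatrix}\\
+\frac1{b^2-a_0d_0}\begin{pmatrix}d_0(a_0-a_1)(a_2-a_0)&b(a_0-a_1)(d_0-d_2)\\ b(d_1-d_0)(a_2-a_0)&a_0(d_1-d_0)(d_0-d_2)\end{pmatrix}.
\end{multline*}
The first matrix has positive entries and the second has nonnegative entries.

\emph{Step 2: monotonicity.} Write $\Phi=(uf,vg)$, $p=u\phi$ and $q=v\psi$. Then $L\Phi=0$ reads
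\begin{equation}\label{fg}
-{\rm div}(u^2\nabla f)=2u^2(p+bq),\qquad-{\rm div}(v^2\nabla g)=2v^2(bp+q).
\end{equation}
The fluxes $r^2u^2f'$ and $r^2v^2g'$ vanish at $0$ and at infinity, so $\int_0^\infty M\ff=0$. Integrating \eqref{fg} from infinity and using (F1), we get $|\ff'(r)|\le C\sup_{s\ge r}(|p|+|q|)$ for $r\ge1$. Thus $\ff'$ decays exponentially.

Define $\ff_*$ by $\ff_*'=(|f'|,|g'|)$ and $\int_0^\infty M\ff_*=0$. By \eqref{index}, the form \eqref{form} is nonnegative at $\ff_*$, whereas it vanishes at $\ff$. Hence the right-hand side of \eqref{cov} is not larger for $\ff_*$ than for $\ff$. Since $\cK$ has positive entries, $f'$ and $g'$ have a common constant sign. Replacing $\Phi$ by $-\Phi$ if necessary, we may assume $f',g'\le0$. Moreover $f$ is not constant. Otherwise $p+bq=0$, the function $q$ has constant sign, and $0=\int v^2(bp+q)=(1-b^2)\int v^2q$ gives $\Phi=0$.

\emph{Step 3: scaling.} Divide the equations \eqref{fg} by $u^2$ and $v^2$ respectively, and integrate:
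\[
\int(p+bq)=-\int\frac{\nabla u\cdot\nabla f}{u}<0,\qquad
\int(bp+q)=-\int\frac{\nabla v\cdot\nabla g}{v}\le0 .
\]
On the other hand $L(U+x\cdot\nabla U)=-2(u,\om v)$, so $\int p=-\om\int q$. The two inequalities become $(\om-b)\int q>0$ and $(b\om-1)\int q\ge0$. Hence $\int q>0$ and $\om>b$.
\end{proof}

\begin{lemma}\label{nodal}
Let $U_1,U_2$ be positive radial solutions of Morse index one, and let $\Phi=(\phi,\psi)=(U_1-U_2)/2$. If both $\phi$ and $\psi$ change sign, then there are $r_1,r_2>0$ such that, up to replacing $\Phi$ by $-\Phi$,
\[
(r_1-r)\phi(r)\ge0\quad\text{and}\quad(r_2-r)\psi(r)\ge0\qquad\text{for all }r\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\bar L$ be the mean of the linearized operators at $U_1$ and $U_2$. By \eqref{index}, it is nonnegative on a subspace of $H_r$ of codimension two. Its off-diagonal entry is $-k$, where $k=b(u_1v_1+u_2v_2)>0$. Put $\bar U=(U_1+U_2)/2$. Since $\nabla F$ is a cubic form,
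\begin{align*}
\tfrac12\big(\nabla F(U_1)-\nabla F(U_2)\big)&=D^2F(\bar U)\Phi+\nabla F(\Phi),\\
\tfrac12\big(D^2F(U_1)+D^2F(U_2)\big)&=D^2F(\bar U)+D^2F(\Phi).
\end{align*}
As $D^2F(\Phi)\Phi=3\nabla F(\Phi)$, it follows that $\bar L\Phi=-2\nabla F(\Phi)$.

Consider the graph whose vertices are the nodal intervals of $\phi$ and of $\psi$. Join an interval of $\phi$ to one of $\psi$ when they overlap and the two functions have the same sign on them. Assign bounded constants to the connected components of the graph, and let $c_1(r),c_2(r)$ be the resulting step functions on the nodal intervals of $\phi,\psi$. Put $\Psi=(c_1\phi,c_2\psi)\in H_r$. Testing the equation of $\Phi$ with $(c_1^2\phi,c_2^2\psi)$ gives
\begin{align*}
\langle\bar L\Psi,\Psi\rangle={}&\int k\,\phi\psi\,(c_1-c_2)^2\\
&-2\int\big[c_1^2\phi^2(\phi^2+b\psi^2)+c_2^2\psi^2(\psi^2+b\phi^2)\big].
\end{align*}
This is negative unless $\Psi=0$, because $c_1=c_2$ where $\phi\psi>0$. So the graph has at most two components. Hence it has exactly one positive and one negative component, and the union of the intervals in each of them is an interval.

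Suppose that $\phi$ has a negative nodal interval $J$ between two positive ones. The positive component covers $J$, so $\psi>0$ on $J$. Then $J$ is an isolated vertex, and a negative interval of $\psi$ lies in a third component, a contradiction. By symmetry, $\phi$ and $\psi$ change sign exactly once, at $r_1$ and $r_2$ respectively. If they do so in opposite directions, the connectedness of one component requires $r_1<r_2$ and that of the other requires $r_2<r_1$. This is impossible.
\end{proof}

We also need the local structure of the set of radial solutions $(\om,U)$ near $(\om_0,U_0)$, where $U_0\in\cS(1,\om_0)$. The equation is analytic and Fredholm of index zero in $H_r$, and its derivative with respect to $\om$ is $(0,v)$. There are three cases.
\begin{itemize}
\item[(A)] $U_0$ is nondegenerate. The solutions form an analytic curve parametrized by $\om$.
\item[(B)] $U_0$ is positive and degenerate. By Lemma \ref{kernel}, the kernel is spanned by some $\Phi$, and $(0,v_0)$ is not in the range of $L$. By the implicit function theorem, the solutions form an analytic curve $(\om(t),U(t))$ with $U'(0)=\Phi$. Moreover $\frac{d}{dt}\|v(t)\|_2^2\ne0$ at $t=0$.
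\item[(C)] $U_0=(Q,0)$ is degenerate. By (F2), the kernel is spanned by $(0,\psi)$, where $\psi>0$ is the first eigenfunction of $-\Delta+\om_0-bQ^2$. By the analytic Crandall--Rabinowitz theorem \cite{but,cr}, the solutions are the points $(\om,(Q,0))$ and an analytic curve $(\om(t),U(t))$ parametrized by $t=\int v\psi$.
\end{itemize}
The solutions near a positive one are positive, and so are the $U(t)$ with small $t>0$ in case (C). Indeed, each component is a zero mode of a small perturbation of a Schr\"odinger operator whose lowest eigenvalue is $0$, simple and isolated. Along all these curves $dI_\la=\frac12\|v\|_2^2\,d\om$.

\begin{proof}[Proof of Theorem \ref{ground}]
(a) Let $U_0$ be a positive radial solution of index one for some $\om_0\le b$. It is nondegenerate by Lemma \ref{kernel}, so it continues to smaller $\om$ as a branch of positive solutions of index one. The energy decreases along the continuation. By (F3) and Lemma \ref{ratio}, at the end of the branch there is a limit solution $U\ne0$ with $0\le v\le u$ and index at most one. It is not $(Q,0)$, by \eqref{ind2}. So it is positive and nondegenerate, and the branch extends through it. The branch therefore reaches $\om=1$, where the positive solution is unique by Lemma \ref{ratio}. Two branches cannot merge at a nondegenerate solution, so $U_0$ is unique. Finally, the elements of $\cS(1,\om_0)$ are positive by \eqref{thr} and \eqref{bounds}.

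(b) Let $U_1\ne U_2$ in $\cS(\la)$ have the same $\|v\|_2$. By \eqref{poh} they also have the same $\|u\|_2$, so both are positive by (F2). The functions $p=u_1^2-u_2^2$ and $q=v_1^2-v_2^2$ have zero integral. By the equations, if one of them vanishes identically then so does the other. Hence both change sign, and Lemma \ref{nodal} applies. Since $u_1u_2$ is strictly decreasing, $\int u_1u_2p$ and $\int u_1u_2q$ are nonzero and have the same sign. This contradicts the first of Green's identities
\begin{equation}\label{green}
\int u_1u_2(p+bq)=0,\qquad\int v_1v_2(bp+q)=0 .
\end{equation}

Next, suppose that the compact set of non-isolated points of $\cS(\la)$ is nonempty, and let $U_0$ maximize $\|v\|_2$ on it. Then $U_0$ is of type (B) or (C), and $\om(t)$ is constant by analyticity. The energy is then constant along the curve. This produces non-isolated points of $\cS(\la)$ with larger $\|v\|_2$, a contradiction. So $\cS(\la)$ is finite, and it is connected only if it is a single point.

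By (a) and \eqref{thr}, $\cX_b\subset(b,\om^*(b)]$. Suppose that $\om_n\in\cX_b$ converges strictly monotonically to $\om_0$. The ground states for $\om_n$ lie on finitely many half-branches issuing from $\cS(1,\om_0)$. Each of them is an analytic function of $|\om-\om_0|^{1/j}$, for some integer $j$. Two of these half-branches carry distinct ground states for infinitely many $\om_n$. Their energies then coincide identically, and so do the derivatives $\frac12\|v\|_2^2$. This contradicts the first part of the proof, so $\cX_b$ is finite.

(c) By \eqref{thr} and \eqref{bounds} we may assume $0\le\om-1\le b^4-1$. At $(b,\om)=(1,1)$ the radial ground states form the circle $Q(\cos\vartheta,\sin\vartheta)$, which is a nondegenerate critical manifold in $H_r$ by (F2). For $b$ close to $1$, all radial ground states are close to this circle, by (F3). A Lyapunov--Schmidt reduction identifies them with the minimum points of an analytic function of $\vartheta$. This function is even and $\pi$-periodic, because the problem is invariant under changes of sign of the components. It is therefore an analytic function of $\tau=\sin^2\vartheta\in[0,1]$ and of the parameters, and it equals
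\[
\Gamma\Big(1+\frac{\om-1}2\,\tau-2(b-1)\tau(1-\tau)\Big)+O\big((b-1)^2\big)\qquad\text{in }C^2([0,1]).
\]
For small $b-1>0$ it is strictly convex in $\tau$. So the ground state is unique up to signs.

(d) If $b\ge2Q(0)^2$, then $\om^*(b)>bQ(0)^2$ by \eqref{bounds}, so $(Q,0)$ is nondegenerate at $\om^*(b)$. The positive ground states for $\om<\om^*(b)$ cannot converge to it as $\om\uparrow\om^*(b)$. Hence $\cS(1,\om^*(b))$ also contains a positive solution.

It remains to prove that, for large $b$, there is at most one positive ground state for each $\om$. Suppose that there are two, for some $b_n\to\infty$ and $\om_n\ge1$. Put $\ell_n=1/\om_n$, and assume $\ell_n\to\ell\in[0,1]$. After the rescaling $U\mapsto\sqrt{b_n\ell_n}\,U(\sqrt{\ell_n}\,\cdot)$, they become ground states $U_{1,n}\ne U_{2,n}$ of
\[
-\Delta u+\ell_nu=b_n^{-1}u^3+v^2u,\qquad-\Delta v+v=b_n^{-1}v^3+u^2v .
\]
Write $\|\cdot\|_n=\|\cdot\|_{(\ell_n,1)}$ and $\|\cdot\|_*=\|\cdot\|_{(\ell,1)}$. Let $U_n$ be either of the two sequences. Test functions and the bound $c(1,\om_n)\le\Gamma$ give
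\begin{equation}\label{up}
\limsup_{n\to\infty}\|U_n\|_n^2\le\inf_{u,v\in C_c^\infty}\frac{\|(u,v)\|_*^4}{2\int u^2v^2},\qquad
\|U_n\|_n^2\le4\Gamma b_n\sqrt{\ell_n}.
\end{equation}
Along a subsequence, $U_n\rightharpoonup U$ in $D^{1,2}\times H^1$ and $v_n\to v$ in $L^3$. The limit solves
\[
-\Delta u+\ell u=v^2u,\qquad-\Delta v+v=u^2v .
\]
Let $\hat v$ be a weak limit of $v_n/\|v_n\|_{H^1}$. The equation of $v_n$ gives $\int u^2\hat v^2=1$. So $u\ne0$, and then $v\ne0$ by the first limit equation. Since $\|U\|_*^2=2\int u^2v^2$, the first inequality in \eqref{up} and lower semicontinuity yield $\|U_n\|_n\to\|U\|_*$. It follows that $v_n\to v$ in $H^1$, and that $\sqrt{\ell_n}\,u_n\to\sqrt\ell\,u$ in $L^2$, the limit being $0$ if $\ell=0$. It also follows that
\begin{equation}\label{small}
b_n^{-1}\int u_n^4\to0,\qquad b_n\sqrt{\ell_n}\ge C^{-1}.
\end{equation}
The components of the limits $U_1,U_2$ are positive, radial and nonincreasing. Being analytic and nonconstant, they are strictly decreasing.

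Now let $\Phi_n=(U_{1,n}-U_{2,n})/\|U_{1,n}-U_{2,n}\|_n$, and let $\Phi=(\phi,\psi)$ be a weak limit. The Gagliardo--Nirenberg inequality gives $\int\phi_n^4\le C\ell_n^{-1/2}\le Cb_n$. By \eqref{small} and H\"older's inequality,
\[
b_n^{-1}\int(u_{1,n}+u_{2,n})^2\phi_n^2\to0,\qquad b_n^{-1}\int(u_{1,n}+u_{2,n})^3|\phi_n|\to0 .
\]
Test the equation of $\Phi_n$ with $\Phi_n$. The terms containing $b_n^{-1}$ tend to zero. The other terms on the right-hand side pass to the limit, since the second components converge in $L^3$ and the first ones are bounded in $L^6$. Thus $\Phi\ne0$.

Put $p=(u_1+u_2)\phi$ and $q=(v_1+v_2)\psi$. The limit equations for $\Phi$ show that $p\equiv0$ if and only if $q\equiv0$, so neither vanishes identically. Passing to the limit in \eqref{green}, and in the equality of the energies written by means of \eqref{poh}, we get
\[
\int u_1u_2\,q=0,\qquad\int v_1v_2\,p=0,\qquad\ell\int p+\int q=0,
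\]
where the term $\ell\int p$ is absent if $\ell=0$. So $\phi$ and $\psi$ change sign. The same is then true of $\phi_n$ and $\psi_n$ for large $n$, and the conclusion of Lemma \ref{nodal} passes to the limit. Up to a common sign, $p$ and $q$ change once from positive to negative values. Since $u_1u_2$ and $v_1v_2$ are strictly decreasing, the first two identities give $\int q<0$ and, if $\ell>0$, also $\int p<0$. This contradicts the third identity.
\end{proof}

We close the section with a consequence needed below. Call a nontrivial nonnegative radial solution of \eqref{Sla} \emph{admissible} if the operators
\[
-\Delta+\la_1-u^2-bv^2,\qquad-\Delta+\la_2-v^2-bu^2
\]
are nonnegative. This is automatic for a positive component. For a zero component of a ground state it follows from minimality. So the elements of $\cS(\la)$ are admissible.

\begin{lemma}\label{adm}
Let $b>0$, and let $\Lambda\subset(0,\infty)^2$ be a compact set on which $\max\{\la_1/\la_2,\la_2/\la_1\}\notin\cX_b$. There is $\delta'>0$ such that, for $\la\in\Lambda$, every admissible solution with $I_\la(U)\le c(\la)+\delta'$ belongs to $\cS(\la)$.
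\end{lemma}

\begin{proof}
If $b=1$, the two operators differ by a constant. A nonzero component of an admissible solution is then a first eigenfunction of $-\Delta-|U|^2$, with eigenvalue $-\min\{\la_1,\la_2\}$. So the components are proportional, and $U$ is a ground state by (F2).

Let $b\ne1$, and let $\cS(1,\om_0)=\{U_0\}$ with $\om_0\ge1$. By (F3) and scaling, it suffices to show that for $\om$ near $\om_0$ there is at most one admissible solution near $U_0$. This is clear in case (A), which is the only case for $b<1$. Note that the ground states for $\om$ tend to $U_0$ as $\om\to\om_0$.

In case (B), this forces $\om(t)-\om_0$ to take both signs in every neighborhood of $t=0$. Being analytic, $\om(t)$ is strictly monotone near $0$.

In case (C), $(Q,0)$ is not admissible for $\om<\om_0$. The ground states for these $\om$ must therefore be of the form $U(t)$ with $t>0$. By analyticity, $\om(t)$ is strictly decreasing for small $t>0$. So the only admissible solution near $U_0$ is one point $U(t)$ if $\om<\om_0$, and $(Q,0)$ if $\om\ge\om_0$.
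\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Definition \ref{defTN} is preserved when $\Omega$ is made smaller, and $\cX_b$ is finite. So we may assume that $\Omega$ is bounded and that $\om(\xi)\notin\cX_b$ for $\xi\in\overline\Omega$. Put
\[
s=2\sqrt\Sigma,\qquad\kappa=2\sqrt{\Sigma_0},\qquad N(U)=4\int F(U^+),\qquad U^+=(u^+,v^+).
\]
The functions $s$ and $\Sigma$ have the same critical points. We have $\|U\|_{\la(\xi)}^2\ge s(\xi)\sqrt{N(U)}$. Equality holds with $N(U)=1$ exactly when $\sqrt{s(\xi)}\,U$ is a translate of an element of $\cS(\la(\xi))$, and we then call $U$ a \emph{minimizer at $\xi$}. In this case the $C^1$ function $\|U\|^2_{\la(\cdot)}$ touches $s$ from above at $\xi$, so that
\begin{equation}\label{clarke}
\|u\|_2^2\,\nabla V(\xi)+\|v\|_2^2\,\nabla W(\xi)\in\partial_Cs(\xi).
\end{equation}

We use the variable $y=x/\eps$ and the Hilbert space $\HH_\eps$ whose squared norm is
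\[
\cP_\eps(U)=\int\big(|\nabla U|^2+V(\eps y)u^2+W(\eps y)v^2\big).
\]
Let $U$ be a critical point of $\cP_\eps$ on $\{N=1\}$. Testing with the negative parts shows that its components are nonnegative. Then $\sqrt{\cP_\eps(U)}\,U(\cdot/\eps)$ solves \eqref{Seps}, and its energy is $\eps^3\cP_\eps(U)^2/4$.

Set $s_0=2\sqrt{c(\alpha,\alpha)}$ and $s_1=2+\max_{\overline\Omega}s$, and fix $\theta\in(0,\frac14]$ with
\begin{equation}\label{theta}
s_1\sqrt\theta<s_0 .
\end{equation}
By (F3) there is $R$ such that $4\int_{B(0,R)}F(U)>1-\theta/2$ for every radial minimizer at a point of $\overline\Omega$. Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ on $B(0,R)$, and support in $B(0,2R)$. Define
\begin{gather*}
m_U=\chi*4F(U^+),\qquad m(U)=\max_{\R^3}m_U,\\
\cA_\eps=\{U\in\HH_\eps:\ N(U)=1,\ m(U)\ge1-\theta\}.
\end{gather*}
With $h(t)=((t-\frac12)^+)^3$, we define near $\cA_\eps$ the barycenter
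\[
\beta(U)=\eps\,\frac{\int y\,h(m_U(y))\,dy}{\int h(m_U(y))\,dy}.
\]
For $U\in\cA_\eps$, the set $\{m_U>\frac12\}$ has diameter at most $4R$, because two disjoint balls cannot both carry more than half of the mass. The denominator is bounded away from zero, since $m_U$ is uniformly Lipschitz. The map $\beta$ is $C^1$, and
\[
\beta'(U)\Psi=4\eps\int\rho_U\,\nabla F(U^+)\cdot\Psi,\qquad
\rho_U=\frac{\chi*\big[(y-\beta(U)/\eps)\,h'(m_U)\big]}{\int h(m_U)} .
\]
The $\R^3$-valued function $\rho_U$ is uniformly bounded in $C^1$ and is supported in $B(\beta(U)/\eps,6R)$. An integration by parts gives
\begin{equation}\label{equiv}
4\int F(U^+)\,\partial_j\rho_U=e_j,\qquad j=1,2,3,
\end{equation}
where $e_1,e_2,e_3$ is the canonical basis.

\begin{lemma}\label{comp}
Let $\eps_n\to0$ and $U_n\in\cA_{\eps_n}$, with $\xi_n=\beta(U_n)\to\xi\in\overline\Omega$ and $\cP_{\eps_n}(U_n)\to\mu<\infty$. Along a subsequence, $\tilde U_n=U_n(\cdot+\xi_n/\eps_n)\rightharpoonup U$ in $H$, with $t=1-N(U)\in[0,\theta]$ and
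\begin{equation}\label{split}
\mu-\|U\|_{\la(\xi)}^2\ge\lim_{n\to\infty}\|\tilde U_n-U\|_{(\alpha,\alpha)}^2\ge s_0\sqrt t .
\end{equation}
Moreover $\mu\ge s(\xi)$. If $\mu=s(\xi)$, then $\tilde U_n\to U$ in $H$, and $U$ is a minimizer at $\xi$.
\end{lemma}

\begin{proof}
We have $4\int_{B(0,6R)}F(\tilde U_n^+)\ge1-\theta$, so $t\le\theta$. The first inequality in \eqref{split} follows from the weak convergence, and from Fatou's lemma applied to the terms containing $V-\alpha\ge0$ and $W-\alpha\ge0$. The second holds because $N(\tilde U_n-U)\to t$ by the Brezis--Lieb lemma \cite{bl}. Thus $\mu\ge s(\xi)(1-t)+s_0\sqrt t$. By \eqref{theta}, the right-hand side exceeds $s(\xi)$ unless $t=0$, and the remaining assertions follow.
\end{proof}

Arguing by contradiction with Lemma \ref{comp}, we obtain two uniform statements for $U\in\cA_\eps$ with $\beta(U)\in\overline\Omega$. First,
\begin{equation}\label{lower}
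\cP_\eps(U)\ge s(\beta(U))-o(1)\qquad\text{as }\eps\to0 .
\end{equation}
Second, there is $\delta\in(0,\frac12]$ such that, for small $\eps$,
\begin{equation}\label{barrier}
\cP_\eps(U)\le s(\beta(U))+2\delta\ \Longrightarrow\ m(U)>1-\theta/2 .
\end{equation}
By Lemma \ref{adm}, we may also assume that for $\xi\in\overline\Omega$ every admissible solution of $(S_{\la(\xi)})$ with energy at most $(s(\xi)+2\delta)^2/4$ is a ground state.

Let $\cN\subset\Omega$ be any compact neighborhood of $K$ on which $|s-\kappa|\le\delta$. Let $\cN'$ be an open neighborhood of $K$ whose closure lies in the interior of $\cN$. By Definition \ref{defTN}(a) and the upper semicontinuity of $\partial_Cs$, there is $a\in(0,1]$ such that
\begin{equation}\label{slope}
\xi\in\cN\setminus\cN',\ |s(\xi)-\kappa|\le a\ \Longrightarrow\ \partial_Cs(\xi)\cap\overline{B(0,a)}=\emptyset .
\end{equation}
Take any $\eta>0$ with
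\begin{equation}\label{eta}
3\eta<\min\{\delta,\ a,\ a\dist(\cN',\partial\cN)\},
\end{equation}
and consider the closed set
\[
\cC_\eps=\{U\in\cA_\eps:\ \beta(U)\in\cN,\ |\cP_\eps(U)-\kappa|\le3\eta\}.
\]

Scalar solutions that are not admissible may have energy close to $\Sigma_0$, and \eqref{slope} gives no information on them. We remove them by a small positive forcing term. Fix a positive Gaussian $\varphi_0$ and put
\[
\cP_{\eps,\sigma}(U)=\cP_\eps(U)-2\sigma\int\varphi_0\,(u+v),\qquad0\le\sigma\le\eps^2 .
\]
From now on, gradients and critical points are taken on $\{N=1\}$. For $\zeta\in\R^3$ with $|\zeta|\le a$, a critical point $U\in\cC_\eps$ of $\cP_{\eps,\sigma}-\zeta\cdot\beta$ solves
\begin{equation}\label{EL}
-\Delta U+\big(V(\eps y)u,W(\eps y)v\big)=(\mu+2\eps\,\zeta\cdot\rho_U)\nabla F(U^+)+\sigma(\varphi_0,\varphi_0).
\end{equation}
Testing with $U$ shows that $\mu=\cP_\eps(U)+O(\eps)$.

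\begin{lemma}\label{PS}
Fix $\eps$ small. Let $U_n\in\cC_\eps$, $\sigma_n\in[0,\eps^2]$ and $|\zeta_n|\le a$, and suppose that the gradient of $\cP_{\eps,\sigma_n}-\zeta_n\cdot\beta$ at $U_n$ tends to zero. Then a subsequence of $(U_n)$ converges in $\HH_\eps$.
\end{lemma}

\begin{proof}
Equation \eqref{EL} holds up to an error tending to zero in the dual of $\HH_\eps$, with multipliers $\mu_n\to\mu\le s_1$ along a subsequence. Let $U_n\rightharpoonup U$. As before, $t=1-N(U)\le\theta$ and $N(U_n-U)\to t$. Test with $U_n-U$. The supports of the $\rho_{U_n}$ lie in a fixed ball, so we obtain $\cP_\eps(U_n-U)\to\mu t$. Hence $s_0\sqrt t\le s_1t$, and $t=0$ by \eqref{theta}.
\end{proof}

\begin{lemma}\label{annulus}
If $\eps$ is small, $0<\sigma\le\eps^2$ and $|\zeta|\le a$, then $\cP_{\eps,\sigma}-\zeta\cdot\beta$ has no critical point $U\in\cC_\eps$ with $\beta(U)\notin\cN'$.
\end{lemma}

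\begin{proof}
Suppose that there are such points $U_n$, with $\eps_n\to0$, $\zeta_n\to\zeta$, $\beta(U_n)\to\xi\in\cN\setminus\cN'$ and $\cP_{\eps_n}(U_n)\to\mu$. We use the notation of Lemma \ref{comp}. By \eqref{EL}, the limit $U$ solves the autonomous system at $\xi$ with right-hand side $\mu\nabla F(U^+)$, so $\|U\|_{\la(\xi)}^2=\mu(1-t)$. Then \eqref{split} gives $\mu t\ge s_0\sqrt t$. Therefore $t=0$ and $\tilde U_n\to U$ in $H$.

Testing \eqref{EL} with the negative parts shows that $u_n,v_n\ge0$. Since $\sigma_n>0$, the strong maximum principle gives $u_n,v_n>0$. Testing with $\varphi^2/u_n$ and $\varphi^2/v_n$, for $\varphi\in C_c^\infty$, and letting $n\to\infty$, we find
\[
-\Delta+V(\xi)-\mu(u^2+bv^2)\ge0,\qquad-\Delta+W(\xi)-\mu(v^2+bu^2)\ge0 .
\]
Thus a translate of $\sqrt\mu\,U$ is an admissible solution. Its energy is $\mu^2/4$, and $\mu\le s(\xi)+2\delta$. By the choice of $\delta$, $U$ is a minimizer at $\xi$ and $s(\xi)=\mu$. In particular $|s(\xi)-\kappa|\le a$.

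Let $\chi_1\in C_c^\infty(\R^3)$ be equal to $1$ near $\cN$. Multiply \eqref{EL} by $\chi_1(\eps_ny)\,\partial_jU_n$ and integrate by parts. The terms containing $\nabla\chi_1$ are $o(\eps_n)$, because $\tilde U_n$ converges strongly in $H$. The forcing term contributes $O(\eps_n^2)$. By \eqref{equiv}, what remains is
\[
-\frac{\eps_n}2\int\chi_1(\eps_ny)\big(\partial_jV(\eps_ny)u_n^2+\partial_jW(\eps_ny)v_n^2\big)=-\frac{\eps_n}2\,\zeta_n\cdot e_j+o(\eps_n).
\]
In the limit $\zeta=\|u\|_2^2\nabla V(\xi)+\|v\|_2^2\nabla W(\xi)$. This contradicts \eqref{clarke} and \eqref{slope}.
\end{proof}

\begin{lemma}\label{exist}
For small $\eps$, the functional $\cP_\eps$ has a critical point in $\cC_\eps$.
\end{lemma}

\begin{proof}
Choose $X_0\subset X\subset\cN'\cap\{s<\kappa+\eta\}$ as in Definition \ref{defTN}(b). Take $\eta_0\in(0,\eta)$ such that $s<\kappa-2\eta_0$ on $X_0$.

\emph{Step 1: lifting $X$.} There is a continuous family of nonnegative radial pairs $\Psi_\xi\in H$, $\xi\in X$, such that
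\[
N(\Psi_\xi)=1,\qquad m(\Psi_\xi)>1-\theta/2,\qquad\|\Psi_\xi\|_{\la(\xi)}^2\le s(\xi)+\eta_0/4 .
\]
If $b\ne1$, take the radial minimizer at $\xi$. It is unique because $\om(\xi)\notin\cX_b$, and hence continuous by (F3). If $b=1$, take the normalized scalar ground state with frequency $\min\{V(\xi),W(\xi)\}$ and multiply it by $(\cos\vartheta(\xi),\sin\vartheta(\xi))$. Here $\vartheta:X\to[0,\pi/2]$ is continuous, equal to $0$ where $W-V\ge\eta_1$ and to $\pi/2$ where $V-W\ge\eta_1$, and $\eta_1>0$ is small.

Cut off $\Psi_\xi$ radially outside a large fixed ball, normalize it, and translate it to $\xi/\eps$. For small $\eps$ this gives a continuous map $\gamma:X\to\cA_\eps$ with
\[
\beta(\gamma(\xi))=\xi,\qquad\cP_{\eps,\sigma}(\gamma(\xi))\le\cP_\eps(\gamma(\xi))\le s(\xi)+\eta_0/2 .
\]
So $\cP_{\eps,\sigma}\circ\gamma<\kappa+2\eta$ on $X$, and $\cP_{\eps,\sigma}\circ\gamma<\kappa-\eta_0$ on $X_0$.

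\emph{Step 2: a vector field.} Fix a small $\eps$, and suppose that $\cP_\eps$ has no critical point in $\cC_\eps$. By Lemma \ref{PS} there is $\sigma\in(0,\eps^2]$ such that $\cP=\cP_{\eps,\sigma}$ has none either. By Lemmas \ref{PS} and \ref{annulus}, there is $a_1>0$ such that $\|\nabla\cP\|\ge2a_1$ on $\cC_\eps$, and
\[
\|\nabla\cP(U)-\nabla(\zeta\cdot\beta)(U)\|\ge2a_1\quad\text{if }U\in\cC_\eps,\ \beta(U)\notin\cN',\ |\zeta|\le a .
\]
In the latter case these vectors form a compact convex set as $\zeta$ varies. Its point of least norm provides a unit tangent vector $Z$ with $\cP'(U)Z+a|\beta'(U)Z|\le-2a_1$. The left-hand side is convex in $Z$. So a partition of unity gives a locally Lipschitz tangent field $Z$ near $\cC_\eps$, with $\|Z\|\le1$, such that
\begin{equation}\label{field}
\cP'Z\le-a_1\ \text{ on }\cC_\eps,\qquad a|\beta'Z|\le-\cP'Z\ \text{ on }\cC_\eps\cap\{\beta\notin\cN'\}.
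\end{equation}

\emph{Step 3: the deformation.} Multiply $Z$ by a Lipschitz cutoff depending on $\cP$, equal to $0$ for $\cP\le\kappa-\eta_0$ and to $1$ for $\cP\ge\kappa-\eta_0/2$. Let $\gamma(X)$ evolve under the resulting field. Points with $\cP\le\kappa-\eta_0$ do not move, and these include $\gamma(X_0)$.

Every other trajectory remains in $\cC_\eps$. Indeed, it satisfies $\kappa-\eta_0\le\cP<\kappa+2\eta$, so that $|\cP_\eps-\kappa|<3\eta$. It satisfies $m>1-\theta/2$ by \eqref{barrier}. Finally, by \eqref{field}, its barycenter covers a length at most $3\eta/a$ outside $\cN'$, so it cannot reach $\partial\cN$ by \eqref{eta}.

The flow therefore exists for all times. At time $3\eta/a_1$, every trajectory satisfies $\cP\le\kappa-\eta_0/2$. By \eqref{lower}, its barycenter then lies in $\{s<\kappa\}$, provided that $\eps$ was chosen small. Composing the flow with $\beta$, we have deformed $X$ within $\cN$ into $\{\Sigma<\Sigma_0\}$, keeping $X_0$ fixed. This contradicts the choice of $X$.
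\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\cN$ and $\eta$ can be taken arbitrarily small. By Lemma \ref{exist} and a diagonal argument, for all small $\eps$ there is a critical point of $\cP_\eps$ in $\cA_\eps$ whose level tends to $\kappa$ and whose barycenter $\xi_\eps$ satisfies $\dist(\xi_\eps,K)\to0$. Let $U_\eps$ be the corresponding nonnegative solution of \eqref{Seps}. Then $\eps^{-3}J_\eps(U_\eps)\to\Sigma_0$. By Lemma \ref{comp}, every sequence $\eps\to0$ has a subsequence along which $\xi_\eps\to z\in K$ and $U_\eps(\xi_\eps+\eps\,\cdot)$ converges in $H$ to a translate of some $U\in\cS(\la(z))$.

The function $w_\eps=(u_\eps+v_\eps)(\xi_\eps+\eps\,\cdot)$ satisfies $-\Delta w_\eps+\alpha w_\eps\le\max\{1,b\}w_\eps^3$. The strong convergence and local estimates for subsolutions show that $w_\eps\to0$ at infinity, uniformly for small $\eps$. Comparison with $Ce^{-\sqrt{\alpha/2}\,|y|}$ then gives uniform exponential decay. By elliptic regularity, the convergence also holds in $C^2_{\rm loc}$.

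The limit $u+v$ is strictly radially decreasing, and its maximum is nondegenerate. Indeed, if $u>0$ and $\Delta u(0)\ge0$, then $\Delta u/u=V(z)-u^2-bv^2$ is nonnegative everywhere, because it is increasing. This is impossible, and the same argument applies to $v$. Hence $u_\eps+v_\eps$ has a unique global maximum point $x_\eps=\xi_\eps+O(\eps)$, and (i) follows.

If $\om(z)<\om^*(b)$ on $K$, all the limit profiles are positive by \eqref{thr}. This proves the first part of (ii). For the second part, suppose that $x_\eps\to z$ with $W(z)/V(z)>\om^*(b)$, and that $v_\eps\not\equiv0$ along a sequence. The limit profile is $(u,0)$, where $u$ is a rescaling of $Q$. Since $(Q,0)$ is admissible at $\om^*(b)$, the operator $-\Delta+W(z)-bu^2$ is positive definite. Divide $v_\eps(x_\eps+\eps\,\cdot)$ by its energy norm, and let $\hat v$ be a weak limit. The second equation gives $b\int u^2\hat v^2=1$ and $(-\Delta+W(z)-bu^2)\hat v=0$, a contradiction. The case $V(z)>W(z)$ is symmetric.
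\end{proof}

\section{Proof of Theorem \ref{converse}}\label{sec5}

For $U\in\cS(\la)$ put $t(U)=\la_2\|v\|_2^2/c(\la)$. By \eqref{poh}, $1-t(U)=\la_1\|u\|_2^2/c(\la)$. The set $T=t(\cS(\la))$ is finite and has at least two elements. Indeed, $T=\{0,1\}$ if $b<1$, and Theorem \ref{ground}(b) applies if $b>1$. Choose
\[
\tau\in(\min T,\max T)\setminus T .
\]
Let $V,W$ be smooth positive functions, constant outside a compact set, such that near the origin
\[
V(x)=\la_1e^{\tau x_1-|x|^2},\qquad W(x)=\la_2e^{-(1-\tau)x_1-|x|^2}.
\]

Use the homogeneity of $c$, and take $U\in\cS(\la)$ as a test function in its definition. For $x$ near $0$ this gives
\[
\Sigma(x)\le\Sigma(0)\,e^{-|x|^2/2}\Big(1+\frac{\tau-t(U)}4\,x_1+O(x_1^2)\Big)^2 .
\]
Choose $t(U)>\tau$ if $x_1\ge0$, and $t(U)<\tau$ if $x_1<0$. Then $\Sigma(x)\le\Sigma(0)e^{-|x|^2/2}$ near $0$, so the origin is a strict local maximum of $\Sigma$.

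Suppose now that $U_n$, $\eps_n$ and $x_n$ are as in the statement, and put $\tilde U_n=U_n(x_n+\eps_n\cdot)$. The energy bound shows that $\tilde U_n$ is bounded in $H$. Along a subsequence it converges, weakly in $H$ and locally uniformly, to a nonnegative solution $U\ne0$ of \eqref{Sla}. By \eqref{poh} and lower semicontinuity,
\[
4c(\la)\le\|U\|_\la^2\le\lim_{n\to\infty}4\eps_n^{-3}J_{\eps_n}(U_n)=4c(\la).
\]
So $U$ is a translate of an element of $\cS(\la)$ and, by the first inequality in \eqref{split}, whose proof applies verbatim, $\tilde U_n\to U$ in $H$.

As in \cite[Section 4]{mps}, we multiply the system by $\partial_1\tilde U_n$ and obtain
\[
\int\big(\partial_1V(x_n+\eps_ny)\,\tilde u_n^2+\partial_1W(x_n+\eps_ny)\,\tilde v_n^2\big)=0 .
\]
The gradients of the potentials are bounded, so we can pass to the limit:
\[
0=\tau\la_1\|u\|_2^2-(1-\tau)\la_2\|v\|_2^2=c(\la)\big(\tau-t(U)\big).
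\]
This is impossible, since $\tau\notin T$. \qed

\end{document}
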